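\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{}{}{\itshape}{}{\bfseries}{ ---}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{The Unique Exchange Conjecture}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oc}{\bar c}

\title{Swapping around leaves and the unique exchange conjecture for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric exchange between two bases of a matroid is unique if its first element has no other partner. White conjectured in 1980 that in a regular matroid unique exchanges connect any two compatible sequences of bases, and this has been open even for two spanning trees of a graph. We prove the conjecture for graphic and cographic matroids, and then for all regular matroids with no $R_{12}$ minor. The argument is combinatorial and is built on swapping two edges around a leaf, an involution used by Hu and Yeats to study the $c_2$-invariant.
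\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1980 Neil White \cite{white} asked how far one can get by repeatedly exchanging single elements between bases of a matroid. Call two sequences of bases \textbf{compatible} if every element occurs equally often in both. White conjectured that compatible sequences are always connected by symmetric exchanges. For graphs this was proved by Farber, Richter and Shank \cite{frs} for pairs and by Blasiak \cite{blasiak} in general. For regular matroids it was proved by B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{bms} for pairs, and very recently by Ercan \cite{ercan} in general. Larson \cite{larson} has shown that it fails for a binary matroid. For regular matroids White also made a stronger conjecture: it should be enough to use \textbf{unique exchanges}, those in which the choice of the first element forces the second.

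Far less is known about this second conjecture. McGuinness \cite{mcg} proved that two distinct bases of a regular matroid always admit at least one unique exchange. Andres, Hochst\"attler and Merkel \cite{ahm} showed that the first element must be allowed to come from either basis, the graph $K_4$ being a counterexample otherwise. Bingmann \cite{bingmann} studied graphs which are the disjoint union of two spanning trees. He described their unique exchanges in terms of smaller graphs, and reported a computer check, up to 20 vertices, that the two trees can be interchanged. He left the conjecture for graphs as an open question. The difficulty is that the standard induction removes a 3-valent vertex, and an exchange which is unique in the smaller graph need not be unique once the vertex is put back.

Here we prove the conjecture for graphs, and extend it to regular matroids with no $R_{12}$ minor. We do not settle it for all regular matroids.

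The idea comes from a different subject. To prove completion invariance of the $c_2$-invariant at $p=2$, Hu and Yeats \cite{hy}, extending \cite{yeats}, reduce at a 3-valent vertex to edge bipartitions into a spanning tree and a spanning 2-forest. They pair these off by swapping two edges around a vertex which is a leaf of the tree, in some cases combining swaps around two different vertices. They use the swaps to compute a parity, and we ask instead for the orbits which the swaps generate. Such swaps are unique exchanges, and combining them in a similar way carries them across a 3-valent vertex. The other main ingredient is an inequality which shows that, in the essential case, at least four swaps must be forbidden before the bipartitions fall into more than one orbit.

Section~\ref{S:background} gives the definitions and states the inequality. Sections~\ref{S:three} and~\ref{S:tight} follow swaps through the removal of a 3-valent vertex and the contraction of a tight set. Section~\ref{S:cores} treats the three configurations which then remain, and Section~\ref{S:completing} assembles the proof for graphs. In Section~\ref{S:regular} we pass to regular matroids.

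\section{Background}\label{S:background}

Graphs and matroids are finite, and graphs may have parallel edges. We refer to \cite{oxley} for matroid theory.

\begin{definition}
Let $B$ and $B'$ be bases of a matroid and let $e\in B\setminus B'$. A \textbf{partner} of $e$ is an element $f\in B'\setminus B$ such that $B-e+f$ and $B'-f+e$ are both bases. Replacing $B$ and $B'$ by these two bases is a \textbf{symmetric exchange}. It is a \textbf{unique exchange} if $f$ is the only partner of $e$.
\end{definition}

In a sequence of bases, any two positions, in either order, may play the roles of $B$ and $B'$.

\begin{conjecture}[White \cite{white}]
Any two compatible sequences of bases of a regular matroid are connected by unique exchanges.
\end{conjecture}

White also permits the bases to be reordered, so the form given here implies his. For two complementary spanning trees it says that the graph $\tau_3$ of \cite{bingmann} is connected.

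\subsection{Colourings}

Suppose there are just two bases $B$ and $B'$. Contracting $B\cap B'$ and deleting everything outside $B\cup B'$ affects neither the compatible pairs nor the partners, so we may assume that the bases partition the ground set. By a \textbf{colouring} of a matroid $M$ we will always mean a partition of its elements into a red basis and a blue basis. We write $\oc$ for the colour other than $c$. Note that $M$ and its dual have the same colourings, and hence the same partners.

\begin{lemma}\label{reverse}
Suppose $e$ has colour $c$ and $f$ is its only partner. After the exchange, $f$ has colour $c$ and $e$ is its only partner.
\end{lemma}
\begin{proof}
The elements of colour $\oc$ together with $e$ contain exactly one circuit $C$ and exactly one cocircuit $D$. The partners of $e$ are the elements of $(C\cap D)-e$. After the exchange, the elements of colour $\oc$ together with $f$ form the same set as before, so they give the same $C$ and $D$.
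\end{proof}

We call this a unique exchange \textbf{of colour $c$}. By the lemma its reverse is one too. We say $M$ is \textbf{exchange connected} if any two of its colourings are joined by unique exchanges.

A nonempty proper subset $X$ of the ground set is \textbf{tight} if $|X|=2r(X)$, where $r$ is the rank function. The next lemma is standard, and appears for graphs in \cite{bingmann}.

\begin{lemma}\label{product}
If $X$ is tight, the colourings of $M$ are the pairs consisting of a colouring of $M|X$ and a colouring of $M/X$. The partners of an element are its partners in the factor which contains it.
\end{lemma}
\begin{proof}
Each colour has at most $r(X)$ elements in $X$, and so exactly $r(X)$. A set which meets $X$ in a basis of $M|X$ is a basis of $M$ if and only if its remaining elements form a basis of $M/X$. An exchange between $X$ and its complement would alter the number of red elements in $X$, so there is none.
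\end{proof}

\subsection{Atomic graphs}

A graph $G=(V,E)$ is \textbf{bispanning} if $E$ can be partitioned into a red and a blue spanning tree. Then every nonempty $U\subseteq V$ induces at most $2|U|-2$ edges, and we call the vertex set $U$ \textbf{tight} if equality holds. This happens exactly when both colours induce trees on $U$, so a nonempty intersection of tight sets is tight. For tight $U$, Lemma~\ref{product} says that a colouring of $G$ is a colouring of $G[U]$ together with a colouring of $G/U$.

Following \cite{bingmann}, a bispanning graph with at least two vertices is \textbf{atomic} if its only tight sets are $V$ and the single vertices. An atomic graph with at least three vertices is simple and has minimum degree at least 3. Indeed, the ends of two parallel edges would form a tight set, and so would the complement of a 2-valent vertex.

We say $u$ is a \textbf{$c$-leaf} of a colouring if exactly one edge at $u$ has colour $c$, and we call this edge the \textbf{leaf edge}.

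\begin{lemma}\label{prescribe}
Let $G$ be atomic, let $e$ be an edge at a vertex $u$, and let $c$ be a colour. There is a colouring in which $u$ is a $c$-leaf with leaf edge $e$.
\end{lemma}
\begin{proof}
This is clear with two vertices, so assume $G$ is simple. Let $D$ be the set of edges at $u$ other than $e$. It suffices to partition $E(G-u)$ into a forest $F_1$ and a set $F_2$ such that $F_2\cup D$ is a forest. For then $F_1+e$ and $F_2\cup D$ are forests with $2|V|-2$ edges in total, and so are spanning trees. By the matroid union theorem \cite{oxley}, such a partition exists provided that
\[ |A|\le r(A)+\bigl(r(A\cup D)-|D|\bigr)\qquad\text{for all }A\subseteq E(G-u). \]
Let $(U_i,A_i)$ be the components of $(V-u,A)$, and let $D_i$ be the set of edges of $D$ with an end in $U_i$. The inequality is the sum of the inequalities $|A_i|\le 2|U_i|-2$ for those $i$ with $D_i=\emptyset$, and $|A_i|+|D_i|\le 2|U_i|-1$ for the others. The first kind holds because $G$ is bispanning. The second holds because either $U_i+u$ is not tight, or $U_i+u=V$ and $e$ has been left out.
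\end{proof}

\subsection{Swapping around a leaf}

Two colourings \textbf{agree away from $u$} if they agree on every edge not incident to $u$. The exchange in the next lemma is the swap of \cite{hy}, in the setting of two spanning trees.

\begin{lemma}\label{swap}
Let $u$ be a $c$-leaf of a colouring $P$, with leaf edge $e$. The only partner of $e$ is the edge at $u$ on the path of colour $\oc$ between the ends of $e$. The result of this exchange is the only colouring other than $P$ which agrees with $P$ away from $u$.
\end{lemma}
\begin{proof}
An edge can replace $e$ in the tree of colour $c$ exactly when it is incident to $u$. It can be replaced by $e$ in the other tree exactly when it lies on the given path. One edge does both. For the last claim, any colouring which agrees with $P$ away from $u$ has exactly one edge of colour $c$ at $u$, by counting. So it is $P$, or it arises by exchanging $e$ with a partner.
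\end{proof}

We call the pair $(u,c)$ a \textbf{site}, and this exchange the \textbf{swap at $(u,c)$}. It is a unique exchange of colour $c$, and a fixed-point free involution on the colourings in which $u$ is a $c$-leaf.

Our induction will contract tight sets, and a swap at a contracted vertex is not a swap of the original graph. So we must allow some swaps to be forbidden. Their number grows as the induction proceeds, and the quantity which stays under control is the following.

\begin{definition}
Let $G$ be bispanning, and declare some of its sites to be \textbf{blocked}. A \textbf{class} is an equivalence class of colourings under the swaps at unblocked sites. For a class $\cC$ and a vertex $u$, let $b(u)\in\{0,1,2\}$ be the number of blocked sites at $u$, and put
\[ m_\cC(u)=\min_{P\in\cC}\deg^P_{\mathrm{red}}(u)+\min_{P\in\cC}\deg^P_{\mathrm{blue}}(u),
\qquad w_\cC(u)=\min\{\,b(u),\ 4-m_\cC(u)\,\}. \]
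The \textbf{weight} of $\cC$ is $W(\cC)=\sum_{u\in V}w_\cC(u)$.
\end{definition}

The terms $w_\cC(u)$ may be negative. Our main technical result is a lower bound on their sum.

\begin{theorem}\label{weight}
Let $G$ be atomic, with any set of blocked sites. If a class $\cC$ does not contain every colouring, then $W(\cC)\ge4$.
\end{theorem}

The proof occupies Sections~\ref{S:three} to~\ref{S:completing}.

\section{Swapping around a three-valent vertex}\label{S:three}

Let $G$ be atomic with at least three vertices, and let $v$ be a 3-valent vertex. Its neighbours $x,y,z$ are distinct. Put $H=G-v$. Comparing $G$ with the three graphs obtained by joining two of $x,y,z$ is the method of \cite{frs} and \cite{bingmann}. What we need to show is that swaps survive the comparison.

\subsection{Set-up}

\begin{definition}
A \textbf{split} is a partition of $E(H)$ into red and blue edges such that one colour is a spanning tree of $H$, and the other is a spanning 2-forest which does not have $x,y,z$ all in one tree. We call the latter colour the \textbf{forest colour}. The split has \textbf{type $x$} if the 2-forest separates $x$ from both $y$ and $z$. Types $y$ and $z$ are defined likewise.
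\end{definition}

In a colouring of $G$ the vertex $v$ is a leaf of one tree and is 2-valent in the other, so the restriction to $H$ is a split. Conversely, a split of type $x$ has exactly two \textbf{extensions} to a colouring of $G$. The edge $vx$ takes the forest colour, while $vy$ and $vz$ take different colours, in either order. The two extensions are related by a swap at $v$.

Let $H_{xy}$ be $H$ with a \textbf{new edge} joining $x$ and $y$. Its colourings are the splits of type $x$ or $y$, with the new edge given the forest colour. Such splits exist: apply Lemma~\ref{prescribe} to the vertex $x$ and the edge $xv$. Thus $H_{xy}$ is bispanning. The \textbf{standard extension} of a colouring of $H_{xy}$ gives $vx$ and $vy$ the colour of the new edge, and gives $vz$ the other colour. Everything we say about $H_{xy}$ applies equally to $H_{xz}$ and $H_{yz}$.

\subsection{Lifting a swap}

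\begin{lemma}\label{lift}
Suppose colourings $P$ and $P'$ of $H_{xy}$ are related by the swap at $(u,c)$. Then their extensions are connected in $G$ by swaps at $(u,c)$ and swaps at $v$.
\end{lemma}
\begin{proof}
We may choose the extensions freely. By Lemma~\ref{swap}, two distinct colourings of $G$ which agree away from $u$, and in which $u$ is a $c$-leaf, are related by the swap at $(u,c)$. We record an extension by listing the colours of $(vx,vy,vz)$.
\begin{enumerate}
\item \emph{The new edge keeps its colour, and either $u\ne z$ or this colour is $c$.} The standard extensions agree away from $u$, and $u$ is a $c$-leaf in both.

\item \emph{The new edge changes colour.} Then $u$ is one of its ends, say $u=x$, and we may assume that the new edge has colour $c$ in $P$. It is then the leaf edge, so $x$ is isolated in the 2-forest and $P$ has type $x$. Extend $P$ by $(c,\oc,c)$, and give $P'$ its standard extension $(\oc,\oc,c)$. These agree away from $x$, and $x$ is a $c$-leaf in both.

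\item \emph{The new edge has colour $\oc$ in both, and $u=z$.} If $P$ and $P'$ have the same type, say $x$, extend both by $(\oc,c,\oc)$. These agree away from $z$, and $z$ is a $c$-leaf in both.

Otherwise we may assume that $P$ has type $x$ and $P'$ has type $y$. Let $e$ be the leaf edge at $z$ in $P$. The 2-forest of $P'$ comes from that of $P$ by adding $e$ and removing another edge. Since the type changes, $e$ must join the two trees of the 2-forest of $P$. Hence recolouring $e$ alone gives a split $Q$, in which $\oc$ is a spanning tree and $c$ is a 2-forest with $z$ isolated. So $Q$ has type $z$, and it agrees with both $P$ and $P'$ away from $z$. Consider the extensions
\[ P,(\oc,c,\oc)\ \longrightarrow\ Q,(\oc,c,c)\ \longrightarrow\ Q,(c,\oc,c)\ \longrightarrow\ P',(c,\oc,\oc). \]
The vertex $z$ is a $c$-leaf in all four. The first and last steps are swaps at $(z,c)$, and the middle step is a swap at $v$.\qedhere
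\end{enumerate}
\end{proof}

If neither site at $v$ is blocked, a class of $G$ contains both extensions of a split or neither, so we may regard it as a set of splits. In $H_{xy}$ we block the same sites as in $G$.

\begin{corollary}\label{monotone}
Suppose neither site at $v$ is blocked. If a class $\cC'$ of $H_{xy}$ meets a class $\cC$ of $G$, then $\cC'\subseteq\cC$ and $W(\cC')\le W(\cC)$.
\end{corollary}
\begin{proof}
The containment is Lemma~\ref{lift}. Given $P\in\cC'$, a vertex $u$ of $H$ and a colour $c$, some extension of $P$ has the same $c$-degree at $u$ as $P$ has in $H_{xy}$. For $u\ne z$ take the standard extension. For $u=z$ take the extension in which $vz$ has colour $\oc$, which exists because $P$ has type $x$ or $y$. Therefore $m_\cC(u)\le m_{\cC'}(u)$, and so $w_\cC(u)\ge w_{\cC'}(u)$. Finally $w_\cC(v)=0$, since $b(v)=0$ and $m_\cC(v)\le3$.
\end{proof}

The graph $H_{xy}$ need not be atomic. However, each of its tight sets with at least two vertices contains both $x$ and $y$, since otherwise it would be tight in $G$. The intersection $K_{xy}$ of these sets is therefore the least of them. We turn next to graphs with this property.

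\section{Swapping around a tight set}\label{S:tight}

\begin{definition}
A \textbf{core} of a bispanning graph is a tight set $K_0$ with at least two vertices which is contained in every tight set with at least two vertices. A set of colourings is \textbf{saturated} if, along with any colouring $P$, it contains every colouring which agrees with $P$ on the edges not induced by $K_0$.
\end{definition}

A core induces an atomic graph. A swap inside the core can be obstructed by edges leaving the core, since these can prevent a vertex from being a leaf. We show that the weight outside the core pays for every obstruction which cannot be swapped away.

\begin{proposition}\label{saturated}
Let $G=(V,E)$ be a bispanning graph with a core $K_0$ and any set of blocked sites. Assume Theorem~\ref{weight} for atomic graphs with at most $|V|$ vertices. Then every class $\cC$ with $W(\cC)<4$ is saturated.
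\end{proposition}
\begin{proof}
We use induction on $|V|$. If $K_0=V$ then $G$ is atomic and the assumption applies. Otherwise let $K$ be maximal among the tight sets with $K_0\subseteq K\ne V$, and write $k$ for the contracted vertex of $G/K$. The graph $G[K]$ has core $K_0$. The graph $G/K$ is atomic. Indeed, a tight set containing $k$ comes from a tight set of $G$ containing $K$, and a tight set avoiding $k$ is a tight set of $G$ disjoint from $K_0$.

Write colourings of $G$ as pairs $(P_{\mathrm{in}},P_{\mathrm{out}})$ of colourings of $G[K]$ and $G/K$. By Lemma~\ref{swap}, a swap at a vertex outside $K$ is just the corresponding swap of $P_{\mathrm{out}}$. A vertex $u\in K$ is a $c$-leaf of $G$ exactly when it is a $c$-leaf of $P_{\mathrm{in}}$ and no edge of colour $c$ joins it to $V\setminus K$. In that case the swap at $(u,c)$ is the corresponding swap of $P_{\mathrm{in}}$.

Fix $(P_{\mathrm{in}},P_{\mathrm{out}})\in\cC$. In $G/K$, block both sites at $k$ as well as the given blocked sites outside $K$, and let $\cD$ be the class of $P_{\mathrm{out}}$. For $u\in K$, let $o_c(u)$ be the minimum over $\cD$ of the number of edges of colour $c$ from $u$ to $V\setminus K$, and put $o(u)=o_{\mathrm{red}}(u)+o_{\mathrm{blue}}(u)$. In $G[K]$, block the given blocked sites as well as every $(u,c)$ with $o_c(u)>0$, and let $\cE$ be the class of $P_{\mathrm{in}}$. We claim that
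\[ \cC=\cE\times\cD. \]
The right side is closed under the unblocked swaps of $G$. It is also connected by them. We can move freely in $\cD$, and to perform an unblocked swap of $G[K]$ at $(u,c)$ we first move to a member of $\cD$ which attains $o_c(u)=0$. This proves the claim.

It follows that $w_\cC(u)=w_\cD(u)$ for $u\notin K$. For $u\in K$ we have $m_\cC(u)=m_\cE(u)+o(u)$, and at most $b(u)+o(u)$ sites at $u$ are blocked in $G[K]$. Hence $w_\cC(u)\ge w_\cE(u)-o(u)$, and summing gives
\begin{equation}\label{eq:peel}
W(\cC)\ \ge\ W(\cE)+\sum_{u\notin K}w_\cD(u)-\sum_{u\in K}o(u).
\end{equation}
We now show that the first sum is at least the second.
\begin{enumerate}
\item \emph{Some colouring of $G/K$ is not in $\cD$.} Theorem~\ref{weight} for $G/K$ gives
\[ \sum_{u\notin K}w_\cD(u)\ \ge\ 4-w_\cD(k)\ \ge\ m_\cD(k)\ \ge\ \sum_{u\in K}o(u), \]
where the last step holds because a minimum of sums is at least the sum of the minima.

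\item \emph{Every colouring of $G/K$ is in $\cD$.} By Lemma~\ref{prescribe}, for $u\notin K$ we have $m_\cD(u)=2$, and so $w_\cD(u)\ge0$. Now let $u\in K$. Some edge $e$ between $K$ and $V\setminus K$ avoids $u$. For otherwise $(V\setminus K)+u$ would induce all $2|V\setminus K|$ edges of $G/K$, and would be a tight set with at least two vertices which does not contain $K_0$. By Lemma~\ref{prescribe} we can make $k$ a leaf of either colour with leaf edge $e$. Thus $o(u)=0$.
\end{enumerate}
In both cases \eqref{eq:peel} gives $W(\cE)\le W(\cC)<4$. By induction $\cE$ is saturated, and therefore so is $\cC=\cE\times\cD$.
\end{proof}

\section{The three cores}\label{S:cores}

We return to the setting of Section~\ref{S:three}. The graphs $H_{xy}$, $H_{xz}$ and $H_{yz}$ have cores $K_{xy}$, $K_{xz}$ and $K_{yz}$. Call two splits \textbf{$xy$-related} if each has type $x$ or $y$ and they agree on all edges of $H$ outside $K_{xy}$, and similarly for the other two pairs. A saturated class of $H_{xy}$ is closed under being $xy$-related. The aim of this section is the following.

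\begin{theorem}\label{related}
Any two splits are joined by a chain in which consecutive splits are $xy$-, $xz$- or $yz$-related.
\end{theorem}

\subsection{Set-up}

The counting below is of a kind familiar from rigidity theory \cite{bj}, and three such least tight sets are used in a similar way in \cite{kr}.

Every $U\subseteq V(H)$ with $|U|\ge2$ induces at most $2|U|-3$ edges of $H$, because $G$ is atomic. Call $U$ \textbf{critical} if equality holds. The three cores are critical, and we will use two facts.
\begin{itemize}
\item[(a)] The only critical set containing $x$, $y$ and $z$ is $V(H)$. Indeed, adding $v$ to such a set gives a tight set of $G$.
\item[(b)] If critical sets $U$ and $U'$ share at least two vertices, then $U\cup U'$ is critical and every edge it induces lies in $U$ or in $U'$. Indeed, the edges lying in $U$ or in $U'$ already number at least $(2|U|-3)+(2|U'|-3)-(2|U\cap U'|-3)=2|U\cup U'|-3$.
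\end{itemize}

\begin{lemma}\label{isolate}
Let $P$ be a split of type $x$ or $y$, and let $c$ be a colour. There is an $xy$-related split with forest colour $c$, whose edges of colour $c$ inside $K_{xy}$ form a spanning tree of $K_{xy}-x$. The same holds with $K_{xy}-y$ in place of $K_{xy}-x$.
\end{lemma}
\begin{proof}
The graph $H_{xy}[K_{xy}]$ is atomic. By Lemma~\ref{prescribe} it has a colouring in which $x$ is a $c$-leaf whose leaf edge is the new edge. By Lemma~\ref{product} we may combine this with the colouring $P$ outside the core.
\end{proof}

There are three cases. Either some core is all of $V(H)$, or none is and two cores share at least two vertices, or none is and any two cores share exactly one vertex. In the last two cases (a) gives
\begin{equation}\label{eq:avoid}
z\notin K_{xy},\qquad y\notin K_{xz},\qquad x\notin K_{yz}.
\end{equation}

\subsection{The spanning case}

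\begin{lemma}\label{spanning}
Theorem~\ref{related} holds if some core is $V(H)$.
\end{lemma}
\begin{proof}
Say $K_{yz}=V(H)$. Then any two splits of type $y$ or $z$ are $yz$-related, so we need only relate a split $P$ of type $x$ to one of these.

Let $c$ be the colour of the spanning tree of $P$. In this tree, $y$ and $z$ cannot each lie on the path from $x$ to the other. By symmetry assume that $y$ is not on the path from $x$ to $z$. By Lemma~\ref{isolate} there is an $xy$-related split $P'$ with forest colour $c$, in which $K_{xy}-y$ is connected in colour $c$. Follow the path from $z$ towards $x$ until it first meets $K_{xy}$. This part of the path uses no edge of the core, so it still has colour $c$ in $P'$, and it ends in $K_{xy}-y$. Thus $x$ and $z$ lie in the same tree of the 2-forest of $P'$, and $P'$ has type $y$.
\end{proof}

\subsection{The overlapping case}

\begin{lemma}\label{overlap}
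Theorem~\ref{related} holds if no core is $V(H)$ and two cores share at least two vertices.
\end{lemma}
\begin{proof}
Say these are $K_{xy}$ and $K_{xz}$. By (a) and (b), every edge of $H$ lies in one of them. Since $H_{yz}[K_{yz}]$ is bispanning, $z$ is incident to an edge of $H$ inside $K_{yz}$. By \eqref{eq:avoid} this edge is not in $K_{xy}$, so it is in $K_{xz}$. Hence $K_{yz}$ and $K_{xz}$ share at least two vertices, and in the same way so do $K_{yz}$ and $K_{xy}$. Applying (a) and (b) again, any two of the three cores together contain every edge of $H$. As $x\notin K_{yz}$, all edges of $H$ at $x$ lie in both $K_{xy}$ and $K_{xz}$.

So by Lemma~\ref{isolate}, applied to $K_{xy}$ or to $K_{xz}$, every split is related to one with a red 2-forest in which $x$ is isolated. Let $P$ and $P'$ be two splits of this form, and let $Q$ agree with $P$ inside $K_{xy}$ and with $P'$ elsewhere. By Lemma~\ref{product}, $Q$ is a colouring of $H_{xy}$. Its 2-forest is red and has $x$ isolated, so $P$, $Q$ and $P'$ all have type $x$. Now $Q$ is $xy$-related to $P'$. It is also $xz$-related to $P$, because every edge outside $K_{xz}$ lies in $K_{xy}$.
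\end{proof}

\subsection{The triangle case}

\begin{lemma}\label{triangle}
Theorem~\ref{related} holds if no core is $V(H)$ and any two cores share exactly one vertex.
\end{lemma}
\begin{proof}
The shared vertices are $x$, $y$ and $z$. Let $s=|K_{xy}|+|K_{xz}|+|K_{yz}|$. The union of the cores has $s-3$ vertices, and the cores contain $2s-9=2(s-3)-3$ distinct edges. So the union is critical and equals $V(H)$, and the edges of the cores partition $E(H)$.

Give each core its new edge. We claim that the splits correspond to the triples of colourings of these three graphs in which the new edges do not all have the same colour, and that the type is $x$ exactly when the new edges $xy$ and $xz$ have the same colour.

Take a split of type $x$, say with a red 2-forest. It is a colouring of both $H_{xy}$ and $H_{xz}$, so it restricts to colourings of their cores with red new edges. This leaves $|K_{yz}|-1$ red edges and $|K_{yz}|-2$ blue edges in $K_{yz}$. The red ones form a spanning tree of $K_{yz}$. The blue ones form a 2-forest, which separates $y$ from $z$ because the other two cores contain a blue path from $y$ to $z$. So we obtain a colouring of the third core with a blue new edge. Conversely, gluing three such colourings at $x,y,z$ and dropping the new edges gives a blue spanning tree and a red 2-forest separating $x$ from $y$ and $z$. This proves the claim.

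Passing to a related split therefore means replacing one member of the triple by an arbitrary colouring, which is allowed when the other two new edges have different colours. Writing only the colours of the new edges, each step in the cycle
\[ RRB\to RBB\to RBR\to BBR\to BRR\to BRB\to RRB \]
is of this kind, and the cycle contains all six possible patterns. From any triple, walk around the cycle for at least three steps, reversing the colours of one member at each step, and stop at the pattern of the target triple. The last three steps each replace a different member, and each gives that member's new edge its final colour. At those steps we may use the members of the target instead.
\end{proof}

Lemmas~\ref{spanning}, \ref{overlap} and~\ref{triangle} together prove Theorem~\ref{related}.

\section{Completing the graphic case}\label{S:completing}

\begin{proof}[Proof of Theorem~\ref{weight}]
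We use induction on the number $n$ of vertices. For $n=2$ there are two colourings, and the swap at each of the four sites interchanges them. If $\cC$ contains only one of them, then all four sites are blocked and $W(\cC)=2+2=4$.

Let $n\ge3$, so that $G$ has minimum degree at least 3. Suppose first that every 3-valent vertex has a blocked site. Then every vertex satisfies $b(u)\ge4-\deg(u)$. Since also $m_\cC(u)\le\deg(u)$, we get
\[ W(\cC)\ \ge\ \sum_{u}\bigl(4-\deg(u)\bigr)\ =\ 4n-2(2n-2)\ =\ 4. \]

Otherwise let $v$ be a 3-valent vertex with no blocked site, and suppose that $W(\cC)<4$. Regard $\cC$ as a set of splits. By Corollary~\ref{monotone}, each class of $H_{xy}$ which meets $\cC$ is contained in $\cC$ and has weight less than 4. As $H_{xy}$ has a core and has $n-1$ vertices, Proposition~\ref{saturated} and the induction hypothesis show that each such class is saturated. So $\cC$ is closed under being $xy$-related, and likewise for the other two pairs. By Theorem~\ref{related} it contains every split, and hence every colouring of $G$.
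\end{proof}

The weight of a class is at most the number of blocked sites, which gives the following.

\begin{corollary}\label{three}
In an atomic graph any two colourings are connected by swaps around leaves. This remains true if any three sites are blocked.
\end{corollary}

Three cannot be replaced by four, since blocking the four sites at the ends of an edge freezes its colour. We will make use of the spare sites in Section~\ref{S:regular}, so we record what they give.

\begin{definition}
A matroid is \textbf{flexible} if, for every element $q$ and colour $c$, any two colourings are joined by a sequence of unique exchanges in which every exchange involving $q$ has colour $c$.
\end{definition}

\begin{theorem}\label{flexible}
Graphic and cographic matroids are flexible. In particular, any two ordered partitions of the edges of a graph into two spanning trees are connected by unique exchanges.
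\end{theorem}
\begin{proof}
A matroid and its dual have the same colourings and partners, so it suffices to treat a bispanning graph $G$. We use induction on the number of vertices, the case of one vertex being trivial. If $G$ is not atomic, take a tight set $U$ with $1<|U|<|V|$. By Lemma~\ref{product} the result follows from the result for $G[U]$ and $G/U$. If $G$ is atomic, block the sites of colour $\oc$ at the two ends of $q$ and apply Corollary~\ref{three}. A swap involving $q$ takes place at an end of $q$, so it has colour $c$.
\end{proof}

This answers the question of \cite{bingmann}. It also shows that Alice wins the game described there on every bispanning graph, since she can interchange the two trees without ever leaving her opponent a choice.

\begin{theorem}\label{graphic}
The unique exchange conjecture holds for graphic and cographic matroids.
\end{theorem}
\begin{proof}
Blasiak \cite{blasiak} proved that two compatible sequences of bases of a graphic matroid are connected, up to reordering, by symmetric exchanges. Taking complements gives the same statement for cographic matroids. A symmetric exchange, or a transposition of two bases, replaces one pair of bases by a compatible pair. These two pairs are colourings of a minor, which is again graphic or cographic. By Theorem~\ref{flexible} they are connected by unique exchanges.
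\end{proof}

\section{Regular matroids}\label{S:regular}

By Seymour's theorem \cite{seymour}, regular matroids are built from graphic matroids, cographic matroids and copies of $R_{10}$ by 1-, 2- and 3-sums. We can handle everything except the 3-sums.

\subsection{Swapping across a 2-sum}

For ordinary exchanges, walks in the two parts of a 2-sum are interleaved in \cite[Lemma~3.4]{bms}. We follow that idea. For unique exchanges the colours of the two steps have to match, and this is where flexibility is used.

\begin{lemma}\label{twosum}
Let $M$ be the 2-sum of $M_1$ and $M_2$ along $q$, and suppose $M$ has a colouring and no tight set. If $M_1$ is flexible and $M_2$ is exchange connected, then $M$ is exchange connected.
\end{lemma}
\begin{proof}
The bases of $M$ are the sets $(B_1\cup B_2)-q$, where $B_i$ is a basis of $M_i$ and $q$ lies in exactly one of $B_1$ and $B_2$. If the red and blue bases of a colouring both had $q$ on the same side, the elements on the other side would form a tight set. So the colourings of $M$ are the pairs $(P_1,P_2)$ of colourings of $M_1$ and $M_2$ which give $q$ different colours. The colour of $q$ in $P_i$ is determined by counting the other elements.

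It follows that the partners in $M$ of an element $e\ne q$ of $M_1$ are its partners in $P_1$ other than $q$, together with the partners of $q$ in $P_2$ if $q$ is a partner of $e$. The same holds with the sides reversed. We draw two conclusions.
\begin{itemize}
\item A unique exchange in $M_i$ not involving $q$ is a unique exchange in $M$.
\item A unique exchange in $M_1$ and one in $M_2$, both involving $q$ and both of colour $c$, together form a unique exchange in $M$. Indeed, say $q$ has colour $c$ in $P_2$. Then $q$ has a single partner $f$ in $P_2$, and the exchanged element $e$ of $P_1$ has $q$ as its only partner. So $f$ is the only partner of $e$ in $M$.
\end{itemize}

Call a unique exchange involving $q$ a \emph{crossing}. From any colouring of $M_1$ we can reach, without crossing, a colouring which admits a crossing of a prescribed colour. To see this, use flexibility to walk to the colouring with red and blue reversed, and stop before the first crossing.

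To go from $(P_1,P_2)$ to $(Q_1,Q_2)$, choose a walk of unique exchanges from $P_2$ to $Q_2$ with at least one crossing. Such a walk exists, since we may pass through the reversal of $P_2$. Follow this walk in $M$, preparing a crossing of the matching colour in $M_1$ whenever one is needed. Pause just after the last crossing, which is from $R_2'$ to $R_2$ and has colour $c$, say. Now move the colouring of $M_1$ to $Q_1$ using only crossings of colour $c$. Match each of them with a step between $R_2$ and $R_2'$, as Lemma~\ref{reverse} allows. Since $q$ has the same colour in $R_2$ as in $Q_2$, we arrive at $(Q_1,R_2)$. The rest of the walk in $M_2$ has no crossing and takes us to $(Q_1,Q_2)$.
\end{proof}

\subsection{The matroid $R_{10}$}

We use the description of $R_{10}$ on the edges of $K_5$. The bases are the connected spanning subgraphs which have exactly one cycle, that cycle being odd.

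\begin{lemma}\label{r10}
The matroid $R_{10}$ is flexible.
\end{lemma}
\begin{proof}
Write $(12345)$ for the pentagon through the vertices in this order, and $\langle12345\rangle$ for the path $12345$ together with the edge $24$. Both graphs are isomorphic to their complements. Every other basis is a triangle with either two pendant edges at one vertex or a pendant path of length two. The complements of these have an isolated vertex and a 4-cycle respectively. So the red basis of a colouring is, up to relabelling, $(12345)$ or $\langle12345\rangle$.

From this list, the only partner of the red edge $12$ in $\langle12345\rangle$ is $13$, and the exchange gives $\langle13245\rangle$. The only partner of the red edge $51$ in $(12345)$ is $24$, and the exchange gives $\langle12345\rangle$. Since $(12345)=(23451)$, red unique exchanges also join $\langle12345\rangle$ to $\langle23451\rangle$. A rotation and an adjacent transposition of the five positions generate the symmetric group. Hence red unique exchanges alone connect all colourings, and by symmetry so do blue ones.
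\end{proof}

\subsection{Completing the case with no $R_{12}$ minor}

\begin{theorem}\label{regular}
Let $M$ be a regular matroid with no $R_{12}$ minor. Any two compatible pairs of bases of $M$ are connected by unique exchanges.
\end{theorem}
\begin{proof}
The class is closed under minors, so it is enough to show that each member $M$ with a colouring is exchange connected. We use induction on the number of elements. If $M$ has a tight set, apply Lemma~\ref{product}. Otherwise $M$ is connected, since a proper direct summand would be tight.

A 3-connected regular matroid with no $R_{12}$ minor is graphic, cographic or isomorphic to $R_{10}$ (\cite{seymour}; see also \cite[Chapter~13]{oxley}). It is therefore flexible, by Theorem~\ref{flexible} and Lemma~\ref{r10}. This deals with the case where $M$ is 3-connected. If it is not, then $M$ is a 2-sum of matroids $M_1$ and $M_2$, both isomorphic to proper minors of $M$, with $M_1$ 3-connected \cite[Section~8.3]{oxley}. Then $M_1$ is flexible and $M_2$ is exchange connected by induction, so Lemma~\ref{twosum} applies.
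\end{proof}

Theorem~A(i) of the preprint \cite{ercan} states that any two compatible sequences of bases of a regular matroid are connected by symmetric exchanges. Applying Theorem~\ref{regular} to each of these exchanges gives our last result, which is the only one that relies on \cite{ercan}.

\begin{corollary}
The unique exchange conjecture holds for all regular matroids with no $R_{12}$ minor.
\end{corollary}

The conjecture remains open for regular matroids which require 3-sums. A graph entering a 3-sum meets the rest of the matroid at three vertices, so as many as six sites can be obstructed, while Corollary~\ref{three} allows only three. A natural next step is a version of Theorem~\ref{weight} for colourings in which a few edges have prescribed colours.

\begin{thebibliography}{99}

\bibitem{ahm} S.~D. Andres, W. Hochst\"attler and M. Merkel, \emph{On a base exchange game on bispanning graphs}, Discrete Appl. Math. 165 (2014), 25--36.

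\bibitem{bms} K. B\'erczi, B. M\'atrav\"olgyi and T. Schwarcz, \emph{Reconfiguration of basis pairs in regular matroids}, Proceedings of the 56th ACM Symposium on Theory of Computing (2024).

\bibitem{bj} A.~R. Berg and T. Jord\'an, \emph{A proof of Connelly's conjecture on 3-connected circuits of the rigidity matroid}, J. Combin. Theory Ser. B 88 (2003), 77--97.

\bibitem{bingmann} T. Bingmann, \emph{On the structure of the graph of unique symmetric base exchanges of bispanning graphs}, Diploma thesis, FernUniversit\"at in Hagen (2016), arXiv:1601.03526.

\bibitem{blasiak} J. Blasiak, \emph{The toric ideal of a graphic matroid is generated by quadrics}, Combinatorica 28 (2008), 283--297.

\bibitem{ercan} E. Ercan, \emph{White's conjecture, exchange defects and sharp Gr\"obner bounds for matroids} (2026), arXiv:2612.02473.

\bibitem{frs} M. Farber, B. Richter and H. Shank, \emph{Edge-disjoint spanning trees: a connectedness theorem}, J. Graph Theory 9 (1985), 319--324.

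\bibitem{hy} S. Hu and K. Yeats, \emph{Completing the $c_2$ completion conjecture for $p=2$}, Commun. Number Theory Phys. 17 (2023), arXiv:2206.07223.

\bibitem{kr} B. Komarath and C.~S. Rahul, \emph{Polynomial exchange distance of basis sequences in graphic matroids} (2026), arXiv:2612.14264.

\bibitem{larson} M. Larson, \emph{Counterexamples to two conjectures about matroids} (2026), arXiv:2607.02208.

\bibitem{mcg} S. McGuinness, \emph{A base exchange property for regular matroids}, J. Combin. Theory Ser. B 107 (2014), 42--77.

\bibitem{oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{seymour} P.~D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem{white} N.~L. White, \emph{A unique exchange property for bases}, Linear Algebra Appl. 31 (1980), 81--91.

\bibitem{yeats} K. Yeats, \emph{A special case of completion invariance for the $c_2$ invariant of a graph}, Canad. J. Math. 70 (2018), 1416--1435.

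\end{thebibliography}

\end{document}
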